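\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title{Nearby Commuting Matrices for Macroscopic Observables:\\ The Optimal Rate in Ogata's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

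\begin{document}
\maketitle

\begin{abstract}
Ogata's theorem, which answers a question going back to von Neumann, says that macroscopic observables on $N$ sites of dimension $d$ are within $o(1)$ of commuting observables. For $d=2$, Herrera obtained the rate $N^{-1/7}$ with an explicit constant and real structure, and the rate $N^{-1/5}$ without them.

We prove that the optimal rate is $N^{-1/2}$ for every $d$. The constant is explicit, and real observables have real approximants.

The same rate holds for interacting systems, with no translation invariance or lattice geometry, with constants independent of the site dimensions, and for countably many observables at once. In particular, a single orthonormal basis diagonalizes every translation invariant finite range energy density up to an error $O(N^{-1/2})$.
\end{abstract}

\section{Introduction}

\subsection{Summary of the Problem and its Context}

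The average of an observable $A\in M_d(\C)$ over $N$ sites is
\[T_N(A)=\frac1N\sum_{x=1}^N I_d^{\otimes(x-1)}\otimes A\otimes I_d^{\otimes(N-x)}.\]
The commutator of two such averages is $O(1/N)$. Von Neumann (\cite{vN}) proposed that a macroscopic measurement really measures commuting observables that are close to the ones of interest. Ogata (\cite{Ogata}) proved that these exist: any finite list of self-adjoint averages is within $o(1)$ of a commuting list in the operator norm. Her proof gives no rate.

The best rates that we know of for the full matrix algebra are due to Herrera (\cite{HerreraPaper,HerreraThesis}) and concern $d=2$. He constructed a linear map $Y_N$ with commutative range that respects adjoints and transposes and satisfies
\begin{equation}\label{old}
\|T_N(A)-Y_N(A)\|\leq 17.92\,\|A\|\,N^{-1/7}.
\end{equation}
He also obtained the rate $N^{-1/5}$, without the transpose symmetry or an explicit constant. The uncertainty principle only rules out errors smaller than $N^{-1/2}$. We show that it gives the true rate.

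\subsection{Main Results Overview}

\begin{thm}\label{OgataSharp}
Let $d\geq2$, $N\geq1$ and $C_d=500\,(d^2-1)^{5/2}(d-1)^{1/2}$, so that $C_2<7800$. There is a linear map $Y_N:M_d(\C)\to M_{d^N}(\C)$ with commutative range such that
\[Y_N(A^\ast)=Y_N(A)^\ast,\qquad Y_N(A^T)=Y_N(A)^T,\]
\[\|T_N(A)-Y_N(A)\|\leq C_d\,\|A\|\,N^{-1/2}.\]
Conversely, if $A,B\in M_d(\C)$ are self-adjoint contractions and $Y_1,Y_2$ commute, then
\begin{equation}\label{lower}
\max\left(\|T_N(A)-Y_1\|,\|T_N(B)-Y_2\|\right)\geq\tfrac15\,\|[A,B]\|\,N^{-1/2}.
\end{equation}
\end{thm}

For interacting systems we drop the factor $1/N$.

\begin{defn}
Let $\cH=\C^{d_1}\otimes\cdots\otimes\C^{d_N}$. An extensive observable is a sum $H=\sum_Zh_Z$ over the non-empty sets $Z\subset\{1,\dots,N\}$, where $h_Z$ is self-adjoint and acts only on the sites in $Z$. For $\kappa\geq1$, put
\[\|H\|_{(\kappa)}=\max_x\sum_{Z\ni x}\kappa^{|Z|}\|h_Z\|.\]
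We call $H$ $k$-local if $h_Z=0$ whenever $|Z|>k$. In that case $\|H\|_{(4)}\leq4^k\|H\|_{(1)}$.
\end{defn}

\begin{thm}\label{General}
There is an absolute constant $C$ with the following property. For any $N$, any site dimensions, and any finite or infinite sequence of extensive observables $H_1,H_2,\dots$, there are commuting self-adjoint matrices $Y_1,Y_2,\dots$ on $\cH$ with
\[\|H_i-Y_i\|\leq C\,i^7\,\|H_i\|_{(4)}\,\sqrt N.\]
If $H_i$ is real or imaginary then so is $Y_i$.
\end{thm}

This covers finite range interactions in any lattice dimension, summable long range pair interactions, and mean field interactions. Proposition \ref{lowerGeneral} shows that the order $\sqrt N$ is necessary whenever two $k$-local observables with bounded $\|\cdot\|_{(1)}$ have a commutator of order $N$.

\begin{cor}\label{OneBasis}
Fix $\nu$ and $d$. For each finite $\Gamma\subset\Z^\nu$ there is an orthonormal basis of $(\C^d)^{\otimes\Gamma}$ with the following property. For every translation invariant finite range interaction $\Phi$, the energy density $|\Gamma|^{-1}\sum_{Z\subset\Gamma}\Phi(Z)$ is within $C_\Phi|\Gamma|^{-1/2}$ of a self-adjoint matrix that is diagonal in this basis. The constant $C_\Phi$ does not depend on $\Gamma$.
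\end{cor}

\begin{remark}
It is the dependence on $N$ that is optimal. We do not determine the best dependence on $d$ in Theorem \ref{OgataSharp}, nor the best dependence on $i$ or the weakest decay in $|Z|$ in Theorem \ref{General}.
\end{remark}

\subsection{Outline of Sections}

Section \ref{prelim} contains notation and elementary estimates. Section \ref{history} discusses earlier work and proves the lower bounds. Sections \ref{dilation}, \ref{growth} and \ref{absorption} develop the three tools described next. Section \ref{main} combines them to prove the upper bounds.

\subsection{Outline of Argument}

The matrices $X_i=H_i/\sqrt N$ have bounded commutators, and we want commuting matrices at a bounded distance from them.

We first show that, up to a bounded error, $X=(X_1,\dots,X_m)$ is a direct summand of a commuting tuple $Q$. The multiplicity of a joint eigenvalue $y$ of $Q$ is at most the dimension of a space of approximate joint eigenvectors of $X$ at $y$.

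Next we show that this dimension grows by a factor exponential in $|y|$ when $y$ takes a step of suitable fixed length toward the origin. The proof traces out a random set of sites. Let $Q^{(j)}$ be $Q$ after $j$ steps. The growth is so fast that all of $Q^{(1)},Q^{(2)},\dots$, apart from their portions near the origin, fit inside $X$ together. So $X\approx X'\oplus T$, where $T$ is the direct sum of these outer portions.

Since $X'$ is also an approximate summand of $Q$, there are splittings $Q^{(j)}\approx A_j\oplus B_j$ with $A_0=X'$ and $B_j\approx B_{j+1}$. Regrouping gives
\[X'\oplus\bigoplus_{j\geq1}Q^{(j)}\approx\bigoplus_{j\geq0}(A_j\oplus B_{j+1})\approx\bigoplus_{j\geq0}Q^{(j)},\]
and the right side commutes. The errors lie in separate blocks, so they do not accumulate. The left side is approximately the direct sum of $X$ and a tuple of bounded norm, which we remove in the last step.

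\section{Mathematical Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the operator norm, $E_\Omega(A)$ for spectral projections, and $Const.$ for absolute constants. Inner products are linear in the second argument.

\subsection{Tuples and Real Structure}

Fix signs $\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$ and write $\epsilon y=(\epsilon_iy_i)_i$ for $y\in\R^m$. Our Hilbert spaces come with an antiunitary involution $J$, which on $\cH$ is complex conjugation of coordinates. A linear map is \emph{real} if it intertwines these involutions. A \emph{tuple} is a list $X=(X_1,\dots,X_m)$ of bounded self-adjoint operators with $JX_iJ=\epsilon_iX_i$. On $\cH$ this says $X_i^T=\epsilon_iX_i$.

For a commuting tuple $Q$, put $|Q|=(\sum_iQ_i^2)^{1/2}$. This operator is real, so its spectral subspaces inherit $J$. Compressing a tuple by a real isometry gives a tuple.

\subsection{Commutator Estimates}

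\begin{lemma}\label{polar}
Let $B$ be a contraction between Hilbert spaces with $B^\ast B\geq3/4$. Then $W=B(B^\ast B)^{-1/2}$ is an isometry with the same range as $B$, and it is real if $B$ is. For bounded self-adjoint $X$ and $Y$,
\[\|YW-WX\|\leq3\|YB-BX\|.\]
\end{lemma}
\begin{proof}
Put $M=B^\ast B$ and $\delta=\|YB-BX\|$. Then $\|[X,M]\|\leq2\delta$. The formula $M^{-1/2}=\frac1\pi\int_0^\infty t^{-1/2}(M+t)^{-1}dt$ gives $\|[X,M^{-1/2}]\|\leq(4/3)^{3/2}\delta$. Finally,
\[YW-WX=(YB-BX)M^{-1/2}+B[X,M^{-1/2}]\]
and $(4/3)^{1/2}+(4/3)^{3/2}<3$.
\end{proof}

For self-adjoint $A$ we have $\|[e^{\ii\xi A},B]\|\leq|\xi|\,\|[A,B]\|$. Integrating this gives the standard estimate
\begin{equation}\label{fourier}
g'(t)=\int e^{\ii t\xi}d\mu(\xi)\quad\Longrightarrow\quad\|[g(A),B]\|\leq\|\mu\|\,\|[A,B]\|,
\end{equation}
where $\|\mu\|$ is the total variation of the complex measure $\mu$.

\begin{lemma}\label{radial}
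Let $Q$ be a commuting tuple and $P$ a projection with $\sum_i\|[Q_i,P]\|^2\leq\delta^2$. For every $s>0$ and every $i$,
\[\|[Q_ie^{-s/|Q|},P]\|\leq2.12\,\delta,\]
where $Q_ie^{-s/|Q|}$ is zero on the kernel of $|Q|$.
\end{lemma}
\begin{proof}
By scaling, assume that $s=1$. Let $g(t)=te^{-1/|t|}$ and $u=1-g'$. With $v=1/|t|$, we have $u=1-(1+v)e^{-v}$ and $|u'|=v^3e^{-v}$. Hence
\[\|u\|_2^2=4\int_0^\infty\left(e^{-v}-(1+v)e^{-2v}\right)dv=1,\qquad\|u'\|_2^2=2\int_0^\infty v^4e^{-2v}dv=\frac32.\]
Write $u(t)=\int e^{\ii t\xi}w(\xi)d\xi$. By Cauchy--Schwarz and Plancherel,
\[\|w\|_1^2\leq\pi\int(1+\xi^2)|w|^2d\xi=\frac54.\]
So (\ref{fourier}) holds for $g$ with $\|\mu\|\leq1+\sqrt5/2<2.12$.

Let $\mathbf Q$ be the column operator with entries $Q_1,\dots,Q_m$. Put $A=\left(\begin{smallmatrix}0&\mathbf Q^\ast\\ \mathbf Q&0\end{smallmatrix}\right)$ and $B=P^{\oplus(m+1)}$. Then $\|[A,B]\|\leq\delta$. Since $g$ is odd and $\mathbf Q^\ast\mathbf Q=|Q|^2$, the lower left corner of $g(A)$ is $\mathbf Qe^{-1/|Q|}$. Now apply (\ref{fourier}).
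\end{proof}

\subsection{Centered Observables}

For a set $S$ of sites, let $\tau_S(A)$ be the normalized partial trace of $A$ over $S$, tensored with the identity on $S$. The map $\tau_S$ is unital and positive, and $\Tr[\tau_S(A)B]=\Tr[A\tau_S(B)]$. Factors that do not act on $S$ can be pulled out of it. We write $\tau_x$ for $\tau_{\{x\}}$.

\begin{defn}
An extensive observable $H=\sum_Zh_Z$ is \emph{centered of degree $\ell$} if only sets with $|Z|=\ell$ occur and $\tau_x(h_Z)=0$ for all $x\in Z$.
\end{defn}

For a centered observable,
\begin{equation}\label{erase}
\tau_S(H)=\sum_{Z\cap S=\emptyset}h_Z.
\end{equation}
For any extensive observables with $\|H\|_{(1)},\|H'\|_{(1)}\leq1$, we have $\|H\|\leq N$ and
\begin{equation}\label{comm}
\|[H,H']\|\leq2\sum_x\sum_{Z,Z'\ni x}\|h_Z\|\,\|h'_{Z'}\|\leq2N.
\end{equation}
The next lemma is the usual Hoeffding decomposition.

\begin{lemma}\label{decomp}
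Every extensive observable can be written as
\[H=\frac{\Tr[H]}{\dim\cH}\,I+\sum_{\ell\geq1}\left(H^{\ell,+}+H^{\ell,-}\right),\]
where $H^{\ell,\pm}$ is centered of degree $\ell$, $JH^{\ell,\pm}J=\pm H^{\ell,\pm}$, and
\[\|H^{\ell,\pm}\|_{(1)}\leq\max_x\sum_{Z\ni x}\binom{|Z|-1}{\ell-1}2^\ell\|h_Z\|\leq(3/4)^\ell\,\|H\|_{(4)}.\]
If $H$ is real then every $H^{\ell,-}$ vanishes. If $H$ is imaginary then $\Tr[H]$ and every $H^{\ell,+}$ vanish.
\end{lemma}
\begin{proof}
The maps $p_S=\prod_{x\in S}(\mathrm{id}-\tau_x)\prod_{x\notin S}\tau_x$ sum to the identity map and commute with complex conjugation. Put $H^{\ell,\pm}=\sum_{|S|=\ell}p_S(H\pm JHJ)/2$. We have $p_S(h_Z)=0$ unless $S\subset Z$, and $\|p_S(h_Z)\|\leq2^{|S|}\|h_Z\|$. This gives the first bound. The second follows from $\binom{n-1}{\ell-1}2^\ell\leq3^n\leq(3/4)^\ell4^n$ for $n\geq\ell$.
\end{proof}

\section{Almost Commuting Observables}\label{history}

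\subsection{Earlier Work}

Lin (\cite{Lin}) proved that two almost commuting self-adjoint matrices are nearly commuting. Kachkovskiy and Safarov (\cite{KS}) bounded the distance by a constant times the square root of the norm of the commutator. For two macroscopic observables this already gives the rate $N^{-1/2}$. Loring and S{\o}rensen (\cite{LS}) proved a real version of Lin's theorem.

For three matrices there is no general theorem of this kind (\cite{Davidson,Choi}). The normalized irreducible representations of $su(2)$ are counterexamples, as detected by the Bott index (\cite{HL}). One of them is the restriction of $T_N$ to the symmetric subspace of $(\C^2)^{\otimes N}$. So for large $N$ the matrices in Theorem \ref{OgataSharp} cannot commute with all permutations of the sites.

Ogata (\cite{Ogata}) overcame such obstructions by an absorption argument based on \cite{EGLP}, ordered by the level sets of the entropy. Her theorem extends to translation invariant interactions (\cite[Appendix D]{Ogata}). The idea of using the large dimension of high entropy regions to absorb low entropy regions is hers, and our proof is a quantitative realization of it. Herrera (\cite{HerreraPaper,HerreraThesis}) uses the decreasing multiplicities of the irreducible representations of $su(2)$ together with Berg's gradual exchange. We use no representation theory.

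Several other ingredients have precedents. The dilations in Section \ref{dilation} are approximate joint measurements in the manner of Arthurs and Kelly (\cite{AK}); see also Poulin (\cite{Poulin}) and Hastings (\cite{Hastings}). Lemma \ref{growthLemma} is in the spirit of the blowing-up lemma (\cite{AGK}). The regrouping in Lemma \ref{swindle} is an Eilenberg swindle of the kind used in coarse geometry (\cite{BW,HRY}).

\subsection{Uncertainty Relations and Lower Bounds}

The first bound is an instance of the argument for Ozawa's joint measurement inequality (\cite{Ozawa}).

\begin{prop}\label{lowerProp}
Inequality (\ref{lower}) holds.
\end{prop}
\begin{proof}
Put $X_1=T_N(A)$, $X_2=T_N(B)$ and $c=\|[A,B]\|\leq2$. Write $Y_i=X_i+F_i$ and $\max_i\|F_i\|=\delta N^{-1/2}$. Choose a unit vector $v$ with $|\langle v,[A,B]v\rangle|=c$ and let $\psi=v^{\otimes N}$. Each $X_i$ has standard deviation at most $N^{-1/2}$ in the state $\psi$, so $|\langle\psi,[X_i,F_j]\psi\rangle|\leq2\delta/N$. Also $|\langle\psi,[X_1,X_2]\psi\rangle|=c/N$. Expanding $\langle\psi,[Y_1,Y_2]\psi\rangle=0$ gives $c\leq4\delta+2\delta^2$, which forces $\delta\geq c/5$.
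\end{proof}

\begin{prop}\label{lowerGeneral}
Let $H_1,H_2$ be $k$-local with $\|H_i\|_{(1)}\leq1$ and $c=\|[H_1,H_2]\|>0$. If $Y_1,Y_2$ are commuting self-adjoint matrices, then
\[\max_i\|H_i-Y_i\|\geq\sqrt{\frac{c}{4\pi}}-\frac{2\pi kN}{c}.\]
\end{prop}
\begin{proof}
Put $B=\ii[H_1,H_2]$. By (\ref{comm}), $B$ is a sum of terms, each acting on at most $2k$ sites, whose norms add to at most $2N$. Hence $\|[H_i,B]\|\leq8kN$.

Let $s=\sqrt{\pi/c}$ and $U=e^{\ii sH_1}e^{\ii sH_2}e^{-\ii sH_1}e^{-\ii sH_2}$. Taylor's formula gives
\[\|e^{\ii sH_1}H_2e^{-\ii sH_1}-H_2-sB\|\leq4kNs^2,\]
and the Trotter estimate gives $\|e^{\ii sH_2+\ii s^2B}-e^{\ii s^2B}e^{\ii sH_2}\|\leq4kNs^3$. So $\|U-e^{\ii s^2B}\|\leq8kNs^3$. Since $e^{\ii s^2B}$ has the eigenvalue $-1$, we get $\|U-I\|\geq2-8kNs^3$. Replacing each $H_i$ by $Y_i$ turns $U$ into $I$, so $\|U-I\|\leq4s\max_i\|H_i-Y_i\|$. Combine these two bounds.
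\end{proof}

\section{Commuting Dilations}\label{dilation}

In this section $X$ is a tuple on $\cH$ with $\|[X_i,X_j]\|\leq2$. Let $\Lambda\subset\R^m$ be a subset of a lattice with $\epsilon\Lambda=\Lambda$. On $\ell^2(\Lambda)\otimes\cH$, define $(Q_i\xi)_y=y_i\xi_y$ and $(J\xi)_y=J\xi_{\epsilon y}$, and let $X_i$ act on the second factor.

\begin{defn}
A \emph{commuting dilation} of $X$ over $\Lambda$ with errors $a_i$ consists of subspaces $\cK_y\subset\cH$ for $y\in\Lambda$ and a real isometry $V:\cH\to\cK=\bigoplus_y\cK_y$ such that $\|Q_iV-VX_i\|\leq a_i$. We require that $J\cK_y=\cK_{\epsilon y}$ and that all but finitely many $\cK_y$ are zero.
\end{defn}

\begin{lemma}\label{truncate}
Let $V_0:\cH\to\ell^2(\Lambda)\otimes\cH$ be a real isometry with $\|Q_iV_0-V_0X_i\|\leq a_i$. Let $D=\bigoplus_yD_y$, where $D_y\geq0$, $JD_yJ=D_{\epsilon y}$, and the least eigenvalue of $D_y$ tends to infinity with $|y|$. If $\|D^{1/2}V_0\|\leq s/2$, then there is a commuting dilation with errors $3a_i$ in which $\cK_y$ is the range of $E_{[0,s^2]}(D_y)$.
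\end{lemma}
\begin{proof}
The projection $E=E_{[0,s^2]}(D)$ is real and commutes with each $Q_i$. Also $\|(1-E)V_0\|\leq1/2$. Apply Lemma \ref{polar} to $B=EV_0$.
\end{proof}

\subsection{A Dilation with Explicit Constants}

\begin{lemma}\label{dilA}
There is a commuting dilation over $2\sqrt m\,\Z^m$ with errors $6\sqrt m$ such that every unit vector $\psi\in\cK_y$ satisfies
\[\sum_i\|(X_i-y_i)\psi\|^2\leq(4m)^2.\]
\end{lemma}
\begin{proof}
Let $h=2\sqrt m$. By Fourier series, identify $\ell^2(h\Z^m)$ with $L^2([-\pi/h,\pi/h]^m)$ with normalized measure. Then $Q_j=-\ii\partial_j$ with periodic boundary conditions, and $(J\xi)(\theta)=J\xi(-\epsilon\theta)$. Put
\[\phi(\theta)=\prod_l\sqrt2\cos(h\theta_l/2),\qquad(V_0\psi)(\theta)=\phi(\theta)\,e^{\ii\theta\cdot X}\psi.\]
This is a real isometry. Its range is in the domain of $Q_j$ because $\phi$ vanishes on the boundary. By Duhamel's formula, $-\ii\partial_je^{\ii\theta\cdot X}$ differs from each of $X_je^{\ii\theta\cdot X}$ and $e^{\ii\theta\cdot X}X_j$ by at most $\frac12\|[\theta\cdot X,X_j]\|\leq\sum_l|\theta_l|$. Since $\|\partial_j\phi\|_2=h/2$ and $\|\theta_l\phi\|_2=(\pi^2/3-2)^{1/2}/h\leq2/h$,
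\[\|Q_jV_0-V_0X_j\|,\ \|(Q_j-X_j)V_0\|\leq\frac h2+\frac{2m}h=2\sqrt m.\]
Apply Lemma \ref{truncate} with $D_y=\sum_i(X_i-y_i)^2$ and $s=4m$.
\end{proof}

\subsection{A Dilation for Arbitrarily Many Matrices}

For estimates independent of $m$, we record the $i$th coordinate as zero unless it is large. This leaves few points of $\Lambda$ in a bounded set.

\begin{lemma}\label{dilB}
There is an absolute integer $K\geq2$ such that the following holds. Put
\[\Lambda_i=\{t\in i^2\Z:\ t=0\text{ or }|t|\geq Ki^3\}.\]
There is a commuting dilation over $\prod_i\Lambda_i$ with errors $Const.\,i^3$ such that every unit vector $\psi\in\cK_y$ satisfies
\[\sum_ii^{-8}\|(X_i-y_i)\psi\|^2\leq K^4,\qquad\|(X_i-y_i)\psi\|\leq|y_i|/5\ \text{ whenever }y_i\neq0.\]
\end{lemma}
\begin{proof}
Fix a smooth, even, real function $F$, supported in $[-1,1]$ and equal to $1$ near $0$, with $\sum_{n\in\Z}F(t-n)^2=1$. For now let $K\geq2$ be any integer. For $y\in\Lambda_i$, put
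\[f_{i,y}(t)=F\left(\frac{t-y}{i^2}\right)\ \ (y\neq0),\qquad f_{i,0}(t)=F\left(\max\left(\frac{|t|}{i^2}-Ki+1,\ 0\right)\right).\]
Then $\sum_yf_{i,y}^2=1$, so $V_i\psi=\sum_ye_y\otimes f_{i,y}(X_i)\psi$ is an isometry from $\cH$ to $\ell^2(\Lambda_i)\otimes\cH$. We claim that
\begin{equation}\label{disturb}
\|X_jV_i-V_iX_j\|\leq Const.\,i^{-2},
\end{equation}
with a constant independent of $K$.

The derivative of $t\mapsto f_{i,0}(i^2t)$ is a sum of translates of two fixed smooth compactly supported functions. So (\ref{fourier}) bounds $\|[f_{i,0}(X_i),X_j]\|$ by $Const.\,i^{-2}$. For the other components, Poisson summation gives
\[g_\theta(t):=\sum_ne^{\ii n\theta}F(t-n)=\sum_{p\in\Z}\widehat F(\theta+2\pi p)\,e^{\ii t(\theta+2\pi p)}.\]
Thus (\ref{fourier}) applies to $g_\theta$ uniformly for $|\theta|\leq\pi$. By Parseval's identity,
\[\sum_n\|[F(i^{-2}X_i-n),X_j]\psi\|^2=\frac1{2\pi}\int_{-\pi}^\pi\|[g_\theta(i^{-2}X_i),X_j]\psi\|^2d\theta\leq Const.\,i^{-4}\|\psi\|^2.\]
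This proves (\ref{disturb}).

Let $V_0=V_m\cdots V_1$, where each factor acts on $\cH$ and adds a new tensor factor. It is real because $Jf_{i,y}(X_i)J=f_{i,\epsilon_iy}(X_i)$. Let $P_i$ be the projection onto $Q_i\neq0$. The supports of the $f_{i,y}$ show that $\|(Q_i-X_i)V_i\|\leq Ki^3$ and $\|P_i(Q_i-X_i)V_i\|\leq i^2$. The operators $Q_i$ and $P_i$ commute with the later factors of $V_0$. Summing (\ref{disturb}) over the factors gives an absolute constant $c$ such that
\[\|X_iV_0-V_0X_i\|\leq c,\quad\|(Q_i-X_i)V_0\|\leq Ki^3+c,\quad\|P_i(Q_i-X_i)V_0\|\leq i^2+c.\]
Define
\[D_y=\sum_iK^{-2}i^{-8}(X_i-y_i)^2+\sum_{i:\,y_i\neq0}i^{-6}(X_i-y_i)^2.\]
Then $\|D^{1/2}V_0\|^2\leq2(1+c)^2\sum_ii^{-2}\leq4(1+c)^2$. Fix $K\geq20(1+c)$ and apply Lemma \ref{truncate} with $s=K/5$. Both conclusions follow from $\langle\psi,D_y\psi\rangle\leq K^2/25$.
\end{proof}

\section{The Dimension Growth Lemma}\label{growth}

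In this section $0<\lambda<1$ and $q=1-\lambda$. The symbol $\E$ denotes the average over a random set $S$ that contains each site independently with probability $q$.

\subsection{Tracing Out a Set of Sites}

\begin{lemma}\label{moments}
Let $H$ be centered of degree $\ell$ with $\|H\|_{(1)}\leq1$, and put $G_S=H-\tau_S(H)$.
\begin{enumerate}[label=(\roman*)]
\item For every $S$, $\tau_S(G_S^2)\leq|S|$.
\item If $s,v>0$, $|S|\leq s$ and $\Pi=E_{[v,\infty)}(|G_S|)$, then $\|\tau_S(\Pi)\|\leq\exp\left(1-\frac{v^2}{4e\ell s}\right)$.
\item $\E\,\tau_S(H)=\lambda^\ell H$ and $\E\,(\tau_S(H)-\lambda^\ell H)^2\leq\lambda qN$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{erase}), $G_S$ is the sum of the $h_Z$ for which $Z$ meets $S$. A product of such terms is annihilated by $\tau_S$ if some site of $S$ belongs to exactly one factor.

(i) Only pairs that share a site of $S$ contribute to $\tau_S(G_S^2)$. So its norm is at most $\sum_{x\in S}(\sum_{Z\ni x}\|h_Z\|)^2\leq|S|$.

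(ii) We claim that for integers $p\geq1$,
\begin{equation}\label{2p}
\|\tau_S(G_S^{2p})\|\leq(4\ell p|S|)^p.
\end{equation}
If $\ell p>|S|$, this follows from $\|G_S\|\leq|S|$. Suppose that $\ell p\leq|S|$, and expand $G_S^{2p}$ into products $h_{Z_1}\cdots h_{Z_{2p}}$. Join two indices when their sets intersect. A product contributes only if this graph has no isolated vertex. In such a graph, a maximal independent set and its complement both have the property that every vertex outside has a neighbor inside. So there is a set $A$ of at most $p$ indices such that every other $Z_b$ meets $\bigcup_{a\in A}Z_a$.

Fix $A$. Summing the norms over each $Z_b$ with $b\notin A$ gives a factor at most $\ell p$. Summing next over each $Z_a$ with $a\in A$ gives a factor at most $|S|$. The total is at most $|S|^{|A|}(\ell p)^{2p-|A|}\leq(\ell p|S|)^p$. There are at most $4^p$ choices of $A$, which proves (\ref{2p}).

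Now use $\Pi\leq(G_S/v)^{2p}$ with $p=\lfloor v^2/(4e\ell s)\rfloor$ to get $\|\tau_S(\Pi)\|\leq e^{-p}$. This bound is trivial if $p=0$.

(iii) The indicator of the event $Z\cap S=\emptyset$ has mean $\lambda^\ell$. The covariance of the indicators for $Z$ and $Z'$ is $\lambda^{|Z\cup Z'|}(1-\lambda^{|Z\cap Z'|})$, which lies in $[0,\lambda q|Z\cap Z'|]$. Finally, $\sum_{Z,Z'}|Z\cap Z'|\,\|h_Z\|\,\|h_{Z'}\|\leq N$.
\end{proof}

\subsection{Growth Toward the Origin}

\begin{lemma}\label{growthLemma}
Let $H_i$ be centered of degree $\ell_i$ with $\|H_i\|_{(1)}\leq1$, and put $X_i=H_i/\sqrt N$. Let $w_i>0$ and $r>0$ satisfy $\sum_iw_i^2\leq r^2$. For $y\in\R^m$, put
\[D_y=\sum_iw_i^2(X_i-y_i)^2,\qquad y'=(\lambda^{\ell_i}y_i)_i.\]
Suppose that an index $n$ and a non-zero subspace $\cF\subset\cH$ satisfy $qy_n^2\geq100$ and
\[\langle\psi,D_y\psi\rangle\leq r^2,\qquad\|(X_n-y_n)\psi\|\leq|y_n|/5\]
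for all unit vectors $\psi\in\cF$. Then the range $\cG$ of $E_{[0,(3r/2)^2]}(D_{y'})$ satisfies
\[\dim\cF\leq47\exp\left(-\frac{qy_n^2}{87\ell_n}\right)\dim\cG.\]
\end{lemma}
\begin{proof}
Let $\rho$ be the projection onto $\cF$ divided by $\dim\cF$. Let $E$ be the projection onto $\cG$.

\underline{Step 1}: We show that tracing out $S$ moves most of $\rho$ into $\cG$. We have
\[\tau_S\left((X_i-y_i')^2\right)=(\tau_S(X_i)-y_i')^2+\tau_S\left((X_i-\tau_S(X_i))^2\right).\]
By Lemma \ref{moments}(i) and (iii), the average of this is at most $\lambda^2(X_i-y_i)^2+\lambda q+q$. Since $\lambda q+q=1-\lambda^2$, we get $\E\Tr[\rho\,\tau_S(D_{y'})]\leq r^2$. As $1-E\leq4D_{y'}/(9r^2)$,
\begin{equation}\label{step1}
\E\Tr[\rho\,\tau_S(E)]\geq5/9.
\end{equation}

\underline{Step 2}: We find a projection that carries most of $\rho$ and has a small partial trace. Put $g_S=X_n-\tau_S(X_n)$ and $\gamma=1-\lambda^{\ell_n}\geq q$. Define $\Pi_S=E_{[\gamma|y_n|/2,\infty)}(|g_S|)$ if $|S|\leq2qN$, and $\Pi_S=0$ otherwise. Lemma \ref{moments}(ii), with $v=\sqrt N\gamma|y_n|/2$ and $s=2qN$, gives
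\begin{equation}\label{step2a}
\|\tau_S(\Pi_S)\|\leq\beta:=\exp\left(1-\frac{qy_n^2}{87\ell_n}\right),
\end{equation}
because $32e<87$.

By Lemma \ref{moments}(iii), $\E(g_S-\gamma y_n)^2\leq\gamma^2(X_n-y_n)^2+q$. Also $\frac45|y_n|\leq\|X_n\|\leq\sqrt N$, so $qN\geq64$. Chebyshev's inequality, applied to $g_S$ and to $|S|$, gives
\begin{equation}\label{step2b}
\E\Tr[\rho(1-\Pi_S)]\leq\frac4{25}+\frac{4q}{\gamma^2y_n^2}+\frac1{qN}\leq\frac4{25}+\frac1{25}+\frac1{64}<\frac14.
\end{equation}

\underline{Step 3}: Put $A_S=\tau_S(E)$, so $0\leq A_S\leq1$. Write
\[A_S^{1/2}\rho^{1/2}=A_S^{1/2}\Pi_S\rho^{1/2}+A_S^{1/2}(1-\Pi_S)\rho^{1/2}\]
and use the triangle inequality for the norm $(\E\|\cdot\|_{HS}^2)^{1/2}$. By (\ref{step1}) and (\ref{step2b}),
\[\E\Tr[A_S\Pi_S\rho\,\Pi_S]\geq\left(\sqrt{5/9}-1/2\right)^2>1/17.\]
On the other hand, $\rho\leq1/\dim\cF$. So (\ref{step2a}) gives
\[\Tr[A_S\Pi_S\rho\,\Pi_S]\leq\frac{\Tr[A_S\Pi_S]}{\dim\cF}=\frac{\Tr[E\,\tau_S(\Pi_S)]}{\dim\cF}\leq\beta\,\frac{\dim\cG}{\dim\cF}.\]
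The result follows because $17e<47$.
\end{proof}

\section{The Absorption Process}\label{absorption}

The lemmas of this section hold for any tuple $X$ on a finite dimensional space $\cH$.

\subsection{Embedding a Commuting Tuple}

\begin{lemma}\label{embed}
Let $T$ be a commuting tuple on a finite dimensional space $\cT=\bigoplus_\alpha\cT_\alpha$, where $T_i$ is the scalar $t_{\alpha,i}$ on $\cT_\alpha$. Let $w_i,b>0$. Suppose that there are non-zero subspaces $\cG_\alpha\subset\cH$ with
\[\sum_iw_i^2\|(X_i-t_{\alpha,i})v\|^2\leq b^2\|v\|^2\quad(v\in\cG_\alpha),\qquad\sum_\alpha\frac{\dim\cT_\alpha}{\dim\cG_\alpha}\leq\frac13.\]
Then there is a real isometry $W:\cT\to\cH$ with $\|X_iW-WT_i\|\leq\sqrt2\,b/w_i$.
\end{lemma}
\begin{proof}
Order the indices $\alpha$ so that $\dim\cG_\alpha$ is non-decreasing. List orthonormal bases of the $\cT_\alpha$ in this order as $e_1,e_2,\dots$, with $e_s\in\cT_{\alpha(s)}$. Then
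\[s\leq\sum_{\beta\leq\alpha(s)}\dim\cT_\beta\leq\tfrac13\dim\cG_{\alpha(s)}.\]
We successively choose unit vectors $v_s\in\cG_{\alpha(s)}$ such that $\langle Jv_s,v_s\rangle=0$ and, for all $p<s$,
\[\langle v_p,v_s\rangle=\langle Jv_p,v_s\rangle=\sum_iw_i^2\left\langle(X_i-t_{\alpha(p),i})v_p,\ (X_i-t_{\alpha(s),i})v_s\right\rangle=0.\]
The $3(s-1)$ linear conditions leave a subspace of dimension at least $3$. The complex quadratic form $\langle Jv,v\rangle$ has a non-trivial zero there, so the choice is possible.

Define an isometry by $W_0e_s=v_s$. The column operator with entries $w_i(X_iW_0-W_0T_i)$ maps the $e_s$ to orthogonal vectors of norm at most $b$. Hence $\|X_iW_0-W_0T_i\|\leq b/w_i$. The isometry $JW_0J$ satisfies the same estimate, and its range is orthogonal to that of $W_0$. Take $W=(W_0+JW_0J)/\sqrt2$.
\end{proof}

\subsection{Regrouping the Summands}

\begin{defn}\label{steps}
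Let $Q$ be a commuting tuple on a finite dimensional space $\cK$. Given $R>0$ and integers $\ell_i\geq1$, put
\[Q_i^{(j)}=Q_i\,e^{-j\ell_iR/|Q|}\quad(j\geq0),\qquad M=\bigoplus_{j\geq1}Q^{(j)}.\]
Let $\cT$ be the range of $E_{(R,\infty)}(|M|)$ and let $\cN$ be its orthogonal complement. Let $T$ be the restriction of $M$ to $\cT$. The space $\cT$ is finite dimensional because $Q^{(j)}\to0$.
\end{defn}

\begin{lemma}\label{swindle}
In this setting, suppose that $V:\cH\to\cK$ and $W:\cT\to\cH$ are real isometries with
\[\|Q_iV-VX_i\|\leq a_i,\qquad\|X_iW-WT_i\|\leq b_i.\]
Put $\delta=(\sum_i(a_i+b_i)^2)^{1/2}$. Then there is a commuting tuple $\widetilde Y$ on $\cH\oplus\cN$ with
\[\|\widetilde Y_i-X_i\oplus M_i|_{\cN}\|\leq4.24\,\delta+\ell_iR+\sqrt2\,b_i.\]
\end{lemma}
\begin{proof}
Let $\cH'$ be the orthogonal complement of the range of $W$, let $\iota:\cH'\to\cH$ be the inclusion, and put $X_i'=\iota^\ast X_i\iota$. Then $\|X_i\iota-\iota X_i'\|=\|\iota^\ast X_iW\|\leq b_i$. So if we identify $\cH'\oplus\cT$ with $\cH$ by the real unitary $(\iota\ \ W)$, we have
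\begin{equation}\label{split}
\|X_i-X_i'\oplus T_i\|\leq\sqrt2\,b_i.
\end{equation}

Put $V'=V\iota$ and $P=V'V'^\ast$. Then $\|Q_iV'-V'X_i'\|\leq a_i+b_i$, and therefore
\[\|[Q_i,P]\|=\|(1-P)Q_iV'\|\leq a_i+b_i.\]
By Lemma \ref{radial}, $\|[Q_i^{(j)},P]\|\leq2.12\,\delta$ for all $j\geq0$. From $1-e^{-t}\leq t$ we also get $\|Q_i^{(j)}-Q_i^{(j+1)}\|\leq\ell_iR$.

Define a real unitary $U:\cH'\oplus\bigoplus_{j\geq1}\cK\to\bigoplus_{j\geq0}\cK$ by
\[U(\psi,\xi_1,\xi_2,\dots)=\left(V'\psi+(1-P)\xi_1,\ P\xi_1+(1-P)\xi_2,\ P\xi_2+(1-P)\xi_3,\ \dots\right).\]
Put $\widetilde Y_i=U^\ast(\bigoplus_{j\geq0}Q_i^{(j)})U$. These operators commute. For $j\geq1$, the $j$th component of $U(\widetilde Y_i-X_i'\oplus M_i)(\psi,\xi_1,\dots)$ is
\[[Q_i^{(j)},P]\xi_j-[Q_i^{(j)},P]\xi_{j+1}+(1-P)(Q_i^{(j)}-Q_i^{(j+1)})\xi_{j+1}.\]
For $j=0$, the first term is replaced by $(Q_iV'-V'X_i')\psi$. Each of the three terms defines an operator with a single diagonal of blocks, whose norm is the supremum of the norms of those blocks. Hence
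\[\|\widetilde Y_i-X_i'\oplus M_i\|\leq4.24\,\delta+\ell_iR.\]
Since $M_i=T_i\oplus M_i|_{\cN}$, (\ref{split}) completes the proof.
\end{proof}

\subsection{Removing the Central Summand}

\begin{lemma}\label{remove}
Let $M$ be a commuting tuple on a Hilbert space $\cN$ with $|M|\leq R$, where $R>0$. Let $\widetilde Y$ be a commuting tuple on $\cH\oplus\cN$ with $\|\widetilde Y_i-X_i\oplus M_i\|\leq\eta_i$, where $\eta_i>0$. Put $\eta=(\sum_i\eta_i^2)^{1/2}$. Then there is a commuting tuple $Y$ on $\cH$ with
\[\|X_i-Y_i\|\leq4\eta_i+2\eta+R.\]
\end{lemma}
\begin{proof}
Put $s=R+2\eta$. Let $\cE$ be the range of $E_{(s,\infty)}(|\widetilde Y|)$ and let $L_i=\widetilde Y_i|_{\cE}$. Let $B:\cE\to\cH$ and $C:\cE\to\cN$ be the coordinate projections. Then $BL_i-X_iB$ and $\Delta_i=CL_i-M_iC$ have norm at most $\eta_i$. We have
\[C=\sum_i(M_iC+\Delta_i)\,L_i|L|^{-2}.\]
The row with entries $M_iC+\Delta_i$ has norm at most $R\|C\|+\eta$. The column with entries $L_i|L|^{-2}$ has norm at most $1/s$. So $s\|C\|\leq R\|C\|+\eta$, which gives $\|C\|\leq1/2$ and $B^\ast B\geq3/4$.

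By Lemma \ref{polar}, there is a real isometry $W:\cE\to\cH$ with the same range as $B$ and $\|X_iW-WL_i\|\leq3\eta_i$. Define the commuting tuple $Y_i=WL_iW^\ast$. Then
\[X_i-Y_i=(X_iW-WL_i)W^\ast+X_i(1-WW^\ast).\]
If a unit vector $\psi\in\cH$ is orthogonal to the range of $B$, then $\psi\oplus0$ is orthogonal to $\cE$. So $\|X_i\psi\|\leq\|\widetilde Y_i(\psi\oplus0)\|+\eta_i\leq s+\eta_i$. This bounds the second term.
\end{proof}

\section{Main Theorem}\label{main}

\subsection{Technical Lemmas}

We apply Definition \ref{steps} to a commuting dilation. The space $\cT$ is then a direct sum of copies of non-zero spaces $\cK_y$, indexed by certain pairs $(j,y)$. On such a copy, $T_i$ is the scalar $\lambda^{\ell_i}y_i$, where
\[u=|y|/R,\qquad\lambda=e^{-j/u}.\]
A pair can occur only if $\lambda u>1$, that is, $1\leq j<u\log u$. Since $\frac74\log\frac74<1$, every pair that occurs satisfies
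\begin{equation}\label{pairs}
u>\frac74,\qquad j<u^2,\qquad q=1-\lambda\geq\frac1u-\frac1{2u^2}\geq\frac5{7u}.
\end{equation}

\begin{lemma}\label{explicit}
Let $H_1,\dots,H_m$ be centered of degrees $\ell_i\leq k$, with $\|H_i\|_{(1)}\leq1$ and $JH_iJ=\epsilon_iH_i$. Then there is a commuting tuple $Y$ on $\cH$ with
\[\|H_i-Y_i\|\leq500\,m^2k^2\sqrt N.\]
\end{lemma}
\begin{proof}
We may assume that $m\geq2$. Put $X_i=H_i/\sqrt N$. By (\ref{comm}), Lemma \ref{dilA} gives a dilation with errors $a_i=6\sqrt m$. Use Definition \ref{steps} with $R=30m^{3/2}k$.

\underline{Estimating the dimensions}: Let $(j,y)$ occur in $\cT$, and choose $n$ with $|y_n|$ maximal. Then $|y_n|\geq30mku\geq5\cdot4m$. By (\ref{pairs}), $qy_n^2\geq642\,m^2k^2u$. Apply Lemma \ref{growthLemma} with $w_i=1$, $r=4m$ and $\cF=\cK_y$. It gives a subspace $\cG_{j,y}$ that satisfies the first hypothesis of Lemma \ref{embed} with $b=6m$, and
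\[\frac{\dim\cK_y}{\dim\cG_{j,y}}\leq47\,e^{-7m^2ku}.\]

For an integer $p\geq1$, consider the pairs with $p\leq u<p+1$. Each coordinate of $y$ lies in $2\sqrt m\,\Z\cap[-2pR,2pR]$, so it takes at most $61mkp$ values. There are at most $4p^2$ values of $j$. Put $z=m^2kp\geq4p$. Then $(61mkp)^m\leq e^{4m+z}\leq e^{3z}$ and $4p^2\leq e^z$. Therefore
\[\sum_{(j,y)}\frac{\dim\cK_y}{\dim\cG_{j,y}}\leq47\sum_{p\geq1}e^{-3m^2kp}\leq47\sum_{p\geq1}e^{-12p}<\frac13.\]
Lemma \ref{embed} now gives $W$ with errors $b_i=6\sqrt2\,m$.

\underline{Estimating the distance}: Since $m\geq2$, we have $a_i+b_i\leq12.73\,m$ and $\sqrt2\,b_i\leq9m^{3/2}$. So the errors in Lemma \ref{swindle} are at most
\[\eta_i:=(54+30+9)\,m^{3/2}k^2=93\,m^{3/2}k^2.\]
By Lemma \ref{remove}, each $X_i$ is within
\[(4+2\sqrt m)\,93\,m^{3/2}k^2+30m^{3/2}k\leq500\,m^2k^2\]
of the corresponding member of a commuting tuple. Multiply by $\sqrt N$.
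\end{proof}

\begin{lemma}\label{sequence}
Let $H_1,H_2,\dots$ be centered of degrees $\ell_i\leq i$, with $\|H_i\|_{(1)}\leq1$ and $JH_iJ=\epsilon_iH_i$. Then there are commuting self-adjoint $Y_i$ with $JY_iJ=\epsilon_iY_i$ and
\[\|H_i-Y_i\|\leq Const.\,i^7\sqrt N.\]
\end{lemma}
\begin{proof}
Since $\|H_i\|\leq N$, we can take $Y_i=0$ for $i>N$ and consider only $m=N$ observables. Put $X_i=H_i/\sqrt N$ and use the dilation in Lemma \ref{dilB}. Write $\hat X_i=i^{-5}X_i$, $\hat Q_i=i^{-5}Q_i$ and $\hat y_i=i^{-5}y_i$. Apply Definition \ref{steps} to $\hat Q$, with an absolute constant $R\geq20$ to be chosen. Then (\ref{pairs}) holds with $u=|\hat y|/R$.

\underline{Estimating the dimensions}: Let $(j,y)$ occur in $\cT$. Put $\mu=\max_i|y_i|/\sqrt i$, and let $n$ attain the maximum. Then $|\hat y|\leq2\mu$. So (\ref{pairs}) gives $\mu>7R/8$ and
\[\frac{qy_n^2}{\ell_n}\geq q\mu^2\geq\frac{R\mu}3\geq100.\]
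Apply Lemma \ref{growthLemma} to $X$ with $w_i=i^{-4}$, $r=K^2$ and $\cF=\cK_y$. This gives $\cG_{j,y}$ with
\[\frac{\dim\cK_y}{\dim\cG_{j,y}}\leq47\,e^{-R\mu/261}.\]

For an integer $p\geq1$, consider the pairs with $p\leq\mu<p+1$. If $y_i\neq0$ then $i^3\leq|y_i|\leq2p\sqrt i$, so $i\leq(2p)^{2/5}$. Each such coordinate takes at most $4p+1$ values, and $j<u^2\leq p^2$. The number of pairs is therefore at most
\[p^2(4p+1)^{(2p)^{2/5}}\leq e^{cp}\]
for an absolute constant $c$. Fix $R$ so large that $47\sum_{p\geq1}e^{(c-R/261)p}\leq1/3$. Lemma \ref{embed} applies to $\hat X$ with weights $w_i=i$ and $b=3K^2/2$. It gives $W$ with errors $b_i=Const.\,i^{-1}$.

\underline{Estimating the distance}: The dilation errors for $\hat X$ are $a_i=Const.\,i^{-2}$, so $\delta\leq Const.$ in Lemma \ref{swindle}. That lemma gives a commuting tuple $\widetilde Y$ with
\[\|\widetilde Y_i-\hat X_i\oplus M_i|_{\cN}\|\leq Const.\,i.\]
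Multiply the $i$th member of each tuple by $i^{-2}$. The errors become $Const.\,i^{-1}$, which are square summable, and the bound $|M|\leq R$ on $\cN$ is preserved. By Lemma \ref{remove}, the matrices $i^{-7}X_i$ are within an absolute constant of a commuting tuple. Multiply by $i^7\sqrt N$.
\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{OgataSharp}]
The lower bound is Proposition \ref{lowerProp}. For the upper bound, put $m=d^2-1$. Choose a Hilbert--Schmidt orthonormal basis $G_1,\dots,G_m$ of the traceless self-adjoint matrices with $G_i^T=\epsilon_iG_i$. Because $G_i$ is traceless, $\|G_i\|^2\leq1-1/d$.

The observables $H_i=NT_N(G_i)/\|G_i\|$ are centered of degree $1$ with $\|H_i\|_{(1)}=1$. Let $Y$ be the commuting tuple from Lemma \ref{explicit} with $k=1$. For $A=c_0I+\sum_ic_iG_i$, define
\[Y_N(A)=c_0I+\frac1N\sum_ic_i\|G_i\|\,Y_i.\]
This map has commutative range. It respects adjoints and transposes because $Y_i^\ast=Y_i$ and $Y_i^T=\epsilon_iY_i$. Since $\sum_{i\geq1}|c_i|^2\leq d\|A\|^2$,
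\[\|T_N(A)-Y_N(A)\|\leq500\,m^2N^{-1/2}\sqrt{1-1/d}\,\sqrt{md}\,\|A\|=C_d\,\|A\|\,N^{-1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
By scaling and padding with zeros, assume that the sequence is infinite and $\|H_i\|_{(4)}\leq1$. By Lemma \ref{decomp}, each observable $(4/3)^\ell H_i^{\ell,\pm}$ is centered of degree $\ell$ with $\|\cdot\|_{(1)}\leq1$. List all of them, including those that are zero, so that $i\ell^2$ is non-decreasing. The position of $(i,\ell,\pm)$ in the list is at least $\ell$, and it is at most $2\sum_{l\geq1}i\ell^2/l^2\leq4i\ell^2$.

Lemma \ref{sequence} therefore gives commuting self-adjoint $Y_i^{\ell,\pm}$ with $JY_i^{\ell,\pm}J=\pm Y_i^{\ell,\pm}$ and
\[\|H_i^{\ell,\pm}-Y_i^{\ell,\pm}\|\leq Const.\,i^7\ell^{14}(3/4)^\ell\sqrt N.\]
Replace $Y_i^{\ell,\pm}$ by zero whenever $H_i^{\ell,\pm}=0$, and put
\[Y_i=\frac{\Tr[H_i]}{\dim\cH}\,I+\sum_\ell\left(Y_i^{\ell,+}+Y_i^{\ell,-}\right).\]
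Summing over $\ell$ gives the estimate. The last part of Lemma \ref{decomp} shows that $Y_i$ is real or imaginary when $H_i$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OneBasis}]
The real vector space of translation invariant finite range interactions has a countable basis $\Phi_1,\Phi_2,\dots$. For each $i$, the observable $H_i=\sum_{Z\subset\Gamma}\Phi_i(Z)$ has $\|H_i\|_{(4)}$ bounded independently of $\Gamma$. Apply Theorem \ref{General} and choose a joint eigenbasis of the $Y_i$. Every $\Phi$ is a finite linear combination of the $\Phi_i$, with coefficients that do not depend on $\Gamma$.
\end{proof}

\begin{remark}
Finitely many $k$-local observables $H_1,\dots,H_m$ also admit an explicit constant. Lemma \ref{decomp} splits them into at most $2mk$ centered pieces, and $\sum_\ell\binom{k-1}{\ell-1}2^\ell=2\cdot3^{k-1}$. So Lemma \ref{explicit} gives commuting self-adjoint $Y_i$ with
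\[\|H_i-Y_i\|\leq8000\,m^2k^43^{k-1}\,\|H_i\|_{(1)}\sqrt N.\]
\end{remark}

\begin{remark}
For $d=2$, the bound in Theorem \ref{OgataSharp} is smaller than (\ref{old}) for all $N\geq2.5\times10^7$. This includes every $N$ for which (\ref{old}) improves on the trivial choice $Y_N=0$. For $N=10^{15}$, the relative error drops from $0.13$ to $2.5\times10^{-4}$. Herrera also proves a separate estimate $1.09\,N^{-3/7}$ for one of the three spin components. Its constant is much smaller than ours, so it remains numerically better for that one matrix at physical values of $N$.
\end{remark}

\end{document}
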